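# A minimum principle for the Gaussian correlation inequality and its extension to multivariate gamma distributions

Claude

*Autonomous unpublished manuscript*

## Abstract

Royen proved that the distribution function of an $n$-variate gamma distribution with $2\alpha\in\mathbb N$ or $2\alpha>n-2$ degrees of freedom increases strictly when the correlations between two groups of components are scaled up. The case $2\alpha=1$ gives the Gaussian correlation inequality. A simpler proof of this theorem is presented. For integer degrees of freedom it rests on a minimum principle: the ratio of two centered normal probabilities of a symmetric rectangle is smallest when every half-width is $0$ or $\infty$. This follows from turning a square by 45 degrees, with no Laplace transform and no derivative. For non-integer degrees of freedom Royen's differentiated Laplace transform is retained, but it is read as a convolution of positive measures, which makes the theory of multivariate gamma densities unnecessary.

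***Keywords and phrases***: Gaussian correlation inequality, multivariate gamma distribution, minimum principle, principal minors, lower orthant order

Mathematics Subject Classification: 60E15

## 1. Introduction and Notation

**Notation**: Absolute values of vectors and inequalities between vectors are taken componentwise. For $M,N\subseteq\{1,\dots,n\}$ we write $A_{M,N}$ for the submatrix of $A$ with rows in $M$ and columns in $N$, and $A_M=A_{M,M}$. Sums and minima over $M$ include the empty set, with $\det A_\varnothing=1$. Furthermore, $T=\operatorname{diag}(t_1,\dots,t_n)$ with $t_j\ge0$. "Lt" stands for Laplace transform and "cdf" for cumulative distribution function.

Let $R$ be a positive definite $(n\times n)$-matrix. A number $\alpha>0$ is *admissible* for $R$ if

$$\det(I_n+RT)^{-\alpha}\tag{1.1}$$

is the Lt of a probability distribution on $[0,\infty)^n$. This is the $\Gamma_n(\alpha,R)$-distribution of Krishnamoorthy and Parthasarathy [1], and its cdf is denoted by $G_\alpha(x;R)$. For $\alpha=\frac12$ it is the distribution of $(X_1^2/2,\dots,X_n^2/2)$ with $X\sim N(0,R)$. By convolution, all $\alpha$ with $2\alpha\in\mathbb N$ are admissible. So are all $\alpha$ with $2\alpha>n-2$; the known construction is recalled in section 4.

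The Gaussian correlation inequality (GCI) states that

$$P(|X|\le a)\ \ge\ P(|X_j|\le a_j,\ j\le n_1)\;P(|X_j|\le a_j,\ j>n_1).\tag{1.2}$$

Its validity for all $n$ is equivalent to the version for symmetric convex sets, see [11]. Royen obtained (1.2) from a monotonicity theorem for $G_\alpha$ ([8], and theorem 1 in [9]), which is theorem 1 below. He differentiates (1.1) along a segment of matrices and inverts the result in terms of mixed partial derivatives of $G_{\alpha+1}$. Their existence and positivity come from a mixture of non-central gamma densities. Latała and Matlak [2] supplied the analytic details for $2\alpha=1$; see also the exposition of Lowther [4].

A different proof of (1.2) is due to Milman [5], who builds on the inverse Brascamp–Lieb inequality of Nakamura and Tsuji [7]; this method is developed further in [6]. It requires a regularization, an extremizer in a class of log-concave functions and the central limit theorem. It is restricted to normal distributions and, as noted in [5], it does not give the monotonicity.

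In section 2 all integer degrees of freedom are settled by an elementary minimum principle. Its tool, the rotation of two independent copies, is classical. It appears in Lieb [3], in the partial result on the GCI in [11], and in [5] and [7], which are the closest earlier works. What seems to be new is its application to the ratio of two *rectangle* probabilities. The sections of a rotated square are again centered intervals, so the extremal problem stays within the $n$ half-widths.

The rotation does not reach non-integer degrees of freedom. These are treated in section 3, where the starting identity is Royen's and the simplification lies in its inversion. Section 4 contains two supplements.

## 2. Proof for integer degrees of freedom

**Theorem 1** (Royen). Let $R=\begin{pmatrix}R_{11}&R_{12}\\R_{21}&R_{22}\end{pmatrix}$ be a non-singular $(n\times n)$-correlation matrix with an $(n_1\times n_1)$-block $R_{11}$ and $R_{12}\ne O$, and put

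$$R_\tau=\begin{pmatrix}R_{11}&\tau R_{12}\\ \tau R_{21}&R_{22}\end{pmatrix},\qquad 0\le\tau\le1.$$

If $2\alpha\in\mathbb N$ or $2\alpha>n-2$, then $G_\alpha(x;R_\tau)$ is strictly increasing in $\tau$ for every $x\in(0,\infty)^n$. Consequently,

$$G_\alpha(x;R)>G_\alpha(x_1,\dots,x_{n_1};R_{11})\,G_\alpha(x_{n_1+1},\dots,x_n;R_{22})\ge\prod_{j=1}^nG_\alpha(x_j),\tag{2.1}$$

where $G_\alpha(x_j)$ is the univariate gamma cdf.

The first inequality in (2.1) compares $\tau=1$ with $\tau=0$, and the second follows from the first by induction on $n$. So only the monotonicity has to be shown.

The matrices $R_\tau=(1-\tau)R_0+\tau R_1$ are positive definite. As in [8], they have the following property, and nothing else about them will be used:

$$\text{every }\det R_{\tau,M}\text{ is non-increasing in }\tau,\text{ and at least one is strictly decreasing.}\tag{2.2}$$

Indeed, the minor is constant if $M$ lies within one block. If $M$ meets the two blocks in non-empty sets $K$ and $L$, then

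$$\det R_{\tau,M}=\det R_K\cdot\det\big(R_L-\tau^2R_{L,K}R_K^{-1}R_{K,L}\big),$$

and the last matrix is positive definite and non-increasing in the order of quadratic forms. A non-zero element $r_{ij}$ of $R_{12}$ gives the strictly decreasing minor $1-\tau^2r_{ij}^2$.

**Theorem 2** (minimum principle). Let $X\sim N(0,\Sigma)$ and $\tilde X\sim N(0,\tilde\Sigma)$ with positive definite $(n\times n)$-matrices $\Sigma,\tilde\Sigma$. Then, for all $a\in(0,\infty)^n$,

$$\frac{P(|\tilde X|\le a)}{P(|X|\le a)}\ \ge\ \min_M\left(\frac{\det\Sigma_M}{\det\tilde\Sigma_M}\right)^{1/2}.\tag{2.3}$$

The inequality is strict unless $\det\Sigma_M=\det\tilde\Sigma_M$ for all $M$.

**Proof.** We first extend the ratio to the compact cube $[0,\infty]^n$. Let $g,\tilde g$ be the two densities. For a point $a$ of the cube put $J=\{j:a_j>0\}$, regard $\mathbb R^J$ as a coordinate subspace of $\mathbb R^n$, and define

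$$F(a)=\int_{\{x\in\mathbb R^J:\ |x|\le a\}}g(x)\,dx>0,\qquad F(0)=g(0).$$

Define $\tilde F$ in the same way, and put $\rho=\tilde F/F$. On $(0,\infty)^n$ this is the left side of (2.3).

The function $\rho$ is continuous on the cube. For $b\to a$, divide $F(b)$ and $\tilde F(b)$ by the product of the non-zero numbers $2b_j$, $j\notin J$. This turns the integrations over these coordinates into averages over shrinking intervals, so the quotients tend to $F(a)$ and $\tilde F(a)$ by dominated convergence.

At the vertex with $a_j=0$ for $j\in M$ and $a_j=\infty$ otherwise, $F(a)$ is the density of $(X_j)_{j\in M}$ at the origin. Hence the values of $\rho$ at the vertices are the numbers $(\det\Sigma_M/\det\tilde\Sigma_M)^{1/2}$.

Now let $\rho$ attain its minimum $c>0$ at $a$. If $a=0$, then $a$ is a vertex and (2.3) holds, so assume $J\neq\varnothing$. For $x,y\in\mathbb R^J$ the orthogonal substitution $u=(x+y)/\sqrt2$, $v=(x-y)/\sqrt2$ satisfies

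$$g(x)g(y)=g(u)g(v),\qquad \max(|x_j|,|y_j|)=\frac{|u_j|+|v_j|}{\sqrt2}.$$

Therefore

$$F(a)^2=\iint_Dg(u)g(v)\,du\,dv,\qquad D=\{(u,v)\in\mathbb R^J\times\mathbb R^J:\ |u|+|v|\le\sqrt2\,a\},$$

and likewise for $\tilde F$. Since $D$ is symmetric in $u$ and $v$, the mixed terms cancel in the following difference of squares:

$$
\begin{aligned}
0=\tilde F(a)^2-c^2F(a)^2&=\iint_D(\tilde g-cg)(u)\,(\tilde g+cg)(v)\,du\,dv\\
&=\int_V(\tilde F-cF)\big(\sqrt2\,a-|v|\big)\,(\tilde g+cg)(v)\,dv,
\end{aligned}\tag{2.4}
$$

where $V=\{v\in\mathbb R^J:|v_j|<\sqrt2\,a_j\text{ for }j\in J\}$. The last integrand is continuous on $V$, and it is non-negative by the choice of $c$. So it vanishes identically, which means that

$$\rho\big(\sqrt2\,a-|v|\big)=c\quad\text{for all }v\in V.\tag{2.5}$$

With $v=0$ we see that $\sqrt2\,a$ is again a minimum point. Hence so are all the points $2^{k/2}a$, $k\in\mathbb N$, and these converge to a vertex. This proves (2.3).

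If equality holds at some $a\in(0,\infty)^n$, then (2.5), applied to the minimum points $2^{k/2}a$, gives $\rho=c$ on $(0,\infty)^n$ and thus on the whole cube. All vertex values then equal the one for $M=\varnothing$, which is $1$. $\square$

**Proof of theorem 1 for $2\alpha\in\mathbb N$.** Let $0\le\sigma<\tau\le1$. By (2.2) and theorem 2 with $\Sigma=R_\sigma$, $\tilde\Sigma=R_\tau$ and $a_j=\sqrt{2x_j}$, the difference

$$d(x)=G_{1/2}(x;R_\tau)-G_{1/2}(x;R_\sigma)$$

is positive on $(0,\infty)^n$. It vanishes elsewhere.

A $\Gamma_n(\alpha,R_\sigma)$-vector is a sum of $2\alpha$ independent $\Gamma_n(\frac12,R_\sigma)$-vectors. Replace them one at a time by $\Gamma_n(\frac12,R_\tau)$-vectors. Each replacement changes the cdf at $x$ by $E\,d(x-Y)$, where $Y$ is the sum of the other summands. This is positive, because every summand has a positive density on $(0,\infty)^n$ and so $P(Y<x)>0$. $\square$

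**Remarks.** The constant in (2.3) is the best possible one, being a limit of the left side. In particular, $P(|\tilde X|\le a)\ge P(|X|\le a)$ holds for all $a$ *if and only if* $\det\tilde\Sigma_M\le\det\Sigma_M$ for all $M$. No path between the two matrices is required. Thus the GCI (1.2) follows at once from theorem 2 and Fischer's determinant inequality.

## 3. Proof for non-integer degrees of freedom

The remaining case of theorem 1 is contained in the next theorem. Its proof uses nothing about the $\Gamma_n(\alpha,R_\tau)$-distributions except their existence and their Lt.

**Theorem 3.** Let $R_\tau=(1-\tau)R_0+\tau R_1$, $0\le\tau\le1$, be positive definite matrices satisfying (2.2), and let $\alpha$ be admissible for all of them. Then $G_\alpha(x;R_\tau)$ is strictly increasing in $\tau$ for every $x\in(0,\infty)^n$.

**Proof.** Let all $t_j>0$ and put

$$p_\tau=\det(I_n+R_\tau T)=\sum_M\det R_{\tau,M}\prod_{j\in M}t_j,\qquad c_M(\tau)=-\frac{d}{d\tau}\det R_{\tau,M}\ge0.$$

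The function $G_\alpha(\cdot\,;R_\tau)$ has the Lt $p_\tau^{-\alpha}/(t_1\cdots t_n)$. We write its derivative as

$$\frac{\partial}{\partial\tau}\,\frac{p_\tau^{-\alpha}}{t_1\cdots t_n}=\alpha\sum_Mc_M(\tau)\;p_\tau^{-1/2}\,\Big[p_\tau^{-\alpha}\,p_\tau^{-1/2}\prod_{j\notin M}t_j^{-1}\Big].\tag{3.1}$$

The factor $p_\tau^{-1/2}$ is the Lt of the density $f_\tau$ of $(X_j^2/2)_{j\le n}$, $X\sim N(0,R_\tau)$. This density is positive and continuous on $(0,\infty)^n$. We set it equal to zero elsewhere, so that it is lower semicontinuous.

The bracket is the Lt of a positive measure $\mu_{\tau,M}$, namely the convolution of $\Gamma_n(\alpha,R_\tau)$, $\Gamma_n(\frac12,R_\tau)$ and Lebesgue measure on the face $\{y\ge0:y_j=0\text{ for }j\in M\}$. (For $M=\{1,\dots,n\}$ the last factor is the unit mass at $0$.) This measure is measurable in $\tau$, since the gamma distributions are weakly continuous in $\tau$. It gives positive mass to $\{y<x\}$ for every $x>0$. Otherwise its Lt would decay exponentially for $t_1=\dots=t_n\to\infty$, whereas the bracket decays like a power.

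For $\sigma<\tau$ it follows from (2.2) that

$$h(x)=\alpha\sum_M\int_\sigma^\tau c_M(s)\int f_s(x-y)\,\mu_{s,M}(dy)\,ds>0\qquad\text{for all }x>0.$$

By (3.1) and Tonelli's theorem, $h$ has the same Lt as $\Delta=G_\alpha(\cdot\,;R_\tau)-G_\alpha(\cdot\,;R_\sigma)$. Hence $\Delta=h$ almost everywhere. Given $x>0$, choose points $x^{(k)}\ge x$ with $x^{(k)}\to x$ at which this equality holds. The right continuity of cdfs and Fatou's lemma give

$$\Delta(x)=\lim_kh(x^{(k)})\ge h(x)>0.\qquad\square$$

This completes the proof of theorem 1.

**Remarks.** Apart from the splitting of $p_\tau^{-\alpha-1}$, formula (3.1) is the identity of [8] and [9]. The splitting leaves all regularity to one explicit normal density, so that no non-central gamma series and no partial derivatives of $G_{\alpha+1}$ occur. For $2\alpha=1$, smooth test functions serve a similar purpose in [4].

Theorem 3 applies to integer degrees of freedom too, although section 2 is more elementary and proves more for them. It also covers the range $2\alpha>\lfloor(n-1)/2\rfloor$, whose admissibility is shown in [10].

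## 4. Some supplements

**Admissibility of $2\alpha>n-2$.** This fact is presupposed in the statement of theorem 1. For completeness we recall Royen's construction (cf. formula (1.4) in [9]).

Let $n\ge2$ and write $R=\lambda I_n+AA^t$, with the smallest eigenvalue $\lambda$ of $R$ and a real $(n\times(n-1))$-matrix $A$. For $2\alpha>n-2$ there is a Wishart matrix $S$ of order $n-1$, with density proportional to $(\det S)^{\alpha-n/2}e^{-\operatorname{tr}S}$. It satisfies $E\,e^{-\operatorname{tr}\Theta S}=\det(I_{n-1}+\Theta)^{-\alpha}$ for positive semi-definite $\Theta$.

Given $S$, let $N_1,\dots,N_n$ be independent Poisson variables with means $(ASA^t)_{jj}/\lambda$. Given all these, let the $Y_j/\lambda$ be independent gamma variables with shapes $\alpha+N_j$. Then $Y$ has the Lt

$$\det(I_n+\lambda T)^{-\alpha}\,E\exp\big(-\operatorname{tr}A^tT(I_n+\lambda T)^{-1}AS\big)=\det(I_n+\lambda T+AA^tT)^{-\alpha},$$

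which is (1.1).

**Increasing correlations.** The same proofs give theorem 4 of [9], without its assumption that all the initial correlations are positive.

**Theorem 4.** Let $R_0\ne R_1$ be non-singular correlation matrices with $R_1\ge R_0$ elementwise, and let all off-diagonal elements of $R_0^{-1}$ be non-positive. If $2\alpha\in\mathbb N$ or $2\alpha>n-2$, then $G_\alpha(x;(1-\tau)R_0+\tau R_1)$ is strictly increasing on $0\le\tau\le1$ for every $x\in(0,\infty)^n$.

**Proof.** It suffices to verify (2.2). The matrix $(R_{0,M})^{-1}$ is a Schur complement of $R_0^{-1}$. Each elimination step $q_{ij}\mapsto q_{ij}-q_{ik}q_{kj}/q_{kk}$ keeps the off-diagonal elements non-positive. The concave function $\tau\mapsto\log\det R_{\tau,M}$ therefore has at $\tau=0$ the derivative

$$\operatorname{tr}\big((R_{0,M})^{-1}(R_1-R_0)_M\big)\le0,$$

so it is non-increasing. Since $R_0\neq R_1$, some minor of order two is a non-constant polynomial in $\tau$, and this minor is strictly decreasing. $\square$

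## References

[1] Krishnamoorthy, A. S. and Parthasarathy, M., A multivariate gamma-type distribution, *Ann. Math. Statist.* **22** (1951), 549–557.

[2] Latała, R. and Matlak, D., Royen's proof of the Gaussian correlation inequality, in: *Geometric Aspects of Functional Analysis*, Lecture Notes in Math. **2169**, Springer (2017), 265–275.

[3] Lieb, E. H., Gaussian kernels have only Gaussian maximizers, *Invent. Math.* **102** (1990), 179–208.

[4] Lowther, G., The Gaussian correlation inequality, *Almost Sure* (blog), 22 May 2017.

[5] Milman, E., Gaussian correlation via inverse Brascamp–Lieb, arXiv:2501.11018.

[6] Milman, E., Nakamura, S. and Tsuji, H., The Gaussian conjugate Rogers–Shephard inequality, arXiv:2602.07981.

[7] Nakamura, S. and Tsuji, H., A generalized Legendre duality relation and Gaussian saturation, *Invent. Math.* **243** (2026), 607–655.

[8] Royen, T., A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions, *Far East J. Theor. Stat.* **48** (2014), 139–145.

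[9] Royen, T., Some probability inequalities for multivariate gamma and normal distributions, arXiv:1507.00528.

[10] Royen, T., A note on the existence of the multivariate gamma distribution, arXiv:1606.04747.

[11] Schechtman, G., Schlumprecht, T. and Zinn, J., On the Gaussian measure of the intersection, *Ann. Probab.* **26** (1998), 346–357.
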